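\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Spectral triples and inner quasidiagonality]{Spectral triples for inner quasidiagonal C*-algebras and the growth of eigenvalues}
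\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An AF C*-algebra has Dirac operators whose eigenvalues grow as fast as one likes, and Connes suggested that this freedom might characterize the AF algebras. We determine the class which it does characterize. For a separable unital C*-algebra there are only two possibilities. If the algebra is not inner quasidiagonal in the sense of Blackadar and Kirchberg, then the $n$'th eigenvalue of every Dirac operator, in every faithful representation, is $O(n)$. If it is inner quasidiagonal, then it has Dirac operators of arbitrarily fast growth, and others with any prescribed Weyl law, all of which induce the weak*-topology on the state space. The linear bound is sharp. It comes from a coarea inequality for trace class commutators.

\smallskip\noindent
The metrics are obtained from a theorem about arbitrary spectral triples. If $(\CA,H,D)$ is a spectral triple and $\CA$ contains no non zero compact operator, then there is a unitary $U$, as close to $I$ in trace norm as desired, such that $D\oplus UDU^*$ is a Dirac operator which induces the weak*-topology. It follows, with no assumption on the representation, that every $p$-summable spectral triple can be replaced by a $p$-summable one which has the same K-homology class and induces this topology.
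\end{abstract}

\maketitle

\section{Introduction}

\noindent
In Connes' non commutative geometry a single operator $D$ carries two kinds of information \cite{Co2}. Its commutators with the algebra measure distances, and the growth of its eigenvalues measures dimension. On a compact spin manifold of dimension $d$ the commutators give the geodesic distance, and the $n$'th eigenvalue is of size $n^{1/d}$. This paper is concerned with the restrictions which a C*-algebra imposes on these two kinds of data.

Throughout, $\CA$ is a separable, unital, infinite dimensional C*-algebra, and representations are unital and act on separable Hilbert spaces. Suppose that $\CA$ acts on $H$ and that $D$ is a self-adjoint operator on $H$. We let $\Lip(D)$ denote the *-algebra of those $a\in\CA$ which preserve the domain of $D$ and for which $[D,a]$ is bounded. It is equivalent to ask that the form $\langle a\xi,D\eta\rangle-\langle aD\xi,\eta\rangle$ be bounded on a core for $D$.

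\begin{Definition}
A \emph{spectral triple} $(\CA,H,D)$ consists of a faithful representation of $\CA$ on $H$ and a self-adjoint operator $D$ with compact resolvent, the \emph{Dirac operator}, such that $\Lip(D)$ is dense in $\CA$. The triple is \emph{metric} if
\[
d_D(\phi,\psi)=\sup\{|\phi(a)-\psi(a)| : a\in\Lip(D),\ \|[D,a]\|\le1\}
\]
is a metric for the weak*-topology on the state space $\CS(\CA)$. It is \emph{$p$-summable} if $\tr((I+D^2)^{-p/2})<\infty$.
\end{Definition}

\noindent
We write $\mu_1(D)\le\mu_2(D)\le\dots$ for the eigenvalues of $|D|$, repeated according to multiplicity.

The metric condition was analysed by Rieffel \cite{Ri} and Pavlovi\'c \cite{Pav}. It has since been verified for a number of constructions, among them those for hyperbolic groups \cite{OR}, nilpotent groups \cite{CR}, equicontinuous crossed products \cite{HSWZ} and certain extensions \cite{HZ}. In each case the proof depends on the particular structure of the algebra. On the spectral side, Connes showed that finite summability forces the existence of a tracial state, and that it is impossible for the reduced C*-algebra of a non amenable group \cite{Co2}. Voiculescu found further obstructions, expressed through quasicentral approximate units relative to normed ideals \cite{Vo}.

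\smallskip\noindent
Our starting point is the paper \cite{AC} by Antonescu (Ivan) and Christensen. They constructed metric spectral triples on AF algebras, and they discovered that the eigenvalues may be made arbitrarily large. They record a conjecture of Connes that only AF algebras behave in this way, and they prove it when the representation and the eigenspaces are fixed, one eigenspace contains a separating vector, and a common dense set has bounded commutators with all the Dirac operators. Some such hypothesis is necessary. The same authors later found metric spectral triples on every compact metric space which are $p$-summable for all $p>0$ \cite{CI}. Skalski and Zacharias \cite{SZ} noticed that residually finite dimensional algebras have Dirac operators of arbitrary growth, although their operators commute with the algebra. They also constructed spectral triples on all quasidiagonal algebras, but with no control of either the summability or the metric. These results leave open the question behind the conjecture: \emph{which C*-algebras have Dirac operators of arbitrarily fast growth?}

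The answer is a class which Blackadar and Kirchberg introduced for a different purpose, the study of generalized inductive limits \cite{BK1}. Recall that a representation $\pi$ is \emph{quasidiagonal} if there are finite rank projections $P_n$, increasing strongly to $I$, such that $\|[P_n,\pi(a)]\|\to0$ for all $a$. The first part of the following theorem from \cite{BK2} may be taken as the definition of the class.

\begin{Theorem}[Blackadar and Kirchberg]\label{BK}
A separable C*-algebra is inner quasidiagonal if and only if it has a separating family of quasidiagonal irreducible representations. Inner quasidiagonality is preserved by inductive limits with injective connecting maps.
\end{Theorem}

\noindent
Our main result, Theorem \ref{main}, says that $\CA$ has metric spectral triples of arbitrarily fast growth if and only if it is inner quasidiagonal. Equivalently, $\CA$ is the closure of an increasing union of residually finite dimensional subalgebras. Thus Connes' conjecture becomes true, with no restriction on representations or eigenspaces, when the word ``residually'' is inserted in the definition of an AF algebra. Moreover, a single spectral triple for which $\mu_n(D)/n$ is unbounded already forces inner quasidiagonality. Every other algebra therefore obeys a one-sided Weyl estimate $\mu_n(D)\le C_Dn$. This applies to some quasidiagonal algebras, and it cannot be improved for the Toeplitz algebra. The theorem also shows that for the trace class Voiculescu's obstruction is the only one, provided that the representation and the dense subalgebra are allowed to vary.

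The difficulty in the proof of necessity is that a Dirac operator is given in one representation, which may have no irreducible subrepresentations, whereas the conclusion concerns irreducible ones. Almost commuting projections do not survive disintegration. Positive operators whose commutators are small in trace norm do survive it, and in Section 2 we recover projections from them by a coarea inequality of weak type $(1,1)$.

\smallskip\noindent
The difficulty in the other direction is the metric condition, since there is no filtration by finite dimensional algebras to work with. In Section 3 we deal with this for general spectral triples. We show that, after a doubling of the Hilbert space, a small rotation of the eigenvectors produces a metric triple, provided that the algebra contains no compact operators. No eigenvalue is moved. The doubling cannot be omitted. A consequence is that the metric condition is never an obstacle to $p$-summability, in any K-homology class.

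In Section 4 the two constructions are combined to give Dirac operators with prescribed eigenvalues. Section 5 treats AF algebras, simple algebras, group algebras and the examples which show sharpness.

\section{Inner quasidiagonal C*-algebras}

\noindent
Inner products are linear in the first variable. We write $\theta_{\eta,\xi}$ for the operator $\zeta\mapsto\langle\zeta,\xi\rangle\eta$, $\omega_\xi$ for the vector state of a unit vector $\xi$, $\|\cdot\|_1$ for the trace norm, and $P^\perp=I-P$ for a projection $P$.

We shall use the local form of quasidiagonality \cite[Section 7.2]{BO}. A representation $\pi$ is quasidiagonal if and only if, given finitely many elements $x_i$, finitely many vectors $\xi_l$ and $\eps>0$, there is a finite rank projection $P$ with $\|[P,\pi(x_i)]\|<\eps$ and $\|P^\perp\xi_l\|<\eps$. It is enough to take the $x_i$ from a set of self-adjoint generators and the $\xi_l$ from a total set. When the condition holds, $P$ can be chosen to dominate any given finite rank projection.

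\begin{Theorem}\label{main}
The following conditions on $\CA$ are equivalent.
\begin{itemize}
\item[(i)] $\CA$ is inner quasidiagonal.
\item[(ii)] In some faithful representation there are finite rank projections $P_k$, increasing to $I$, such that the elements which commute with all but finitely many $P_k$ are dense in $\CA$.
\item[(iii)] For every real sequence $(r_n)$ there is a metric spectral triple $(\CA,H,D)$ with $\mu_n(D)\ge r_n$ for all $n$.
\item[(iv)] There is a spectral triple $(\CA,H,D)$ with $\sup_n\mu_n(D)/n=\infty$.
\item[(v)] In some faithful representation there are self-adjoint generators $x_1,x_2,\dots$ of $\CA$ and finite rank operators $0\le h_k\le I$, converging strongly to $I$, such that $\|[h_k,x_i]\|_1\to0$ for every $i$.
\item[(vi)] $\CA$ is the closure of the union of an increasing sequence of residually finite dimensional C*-subalgebras.
\end{itemize}
\end{Theorem}

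\noindent
Condition (iv) holds if there is a $1$-summable spectral triple, or one for which a Dixmier trace of $(I+D^2)^{-1/2}$ vanishes. Condition (v) says that Voiculescu's modulus $k_1(x_1,\dots,x_n)$ is zero for all $n$.

The implication (ii) $\Rightarrow$ (iii) is proved in Section 4, and all the others in this section. We begin with the coarea inequality. The idea of selecting a good spectral projection of an almost central positive operator is familiar from Connes' work \cite{Co1}, where the estimates are in the $2$-norm. Here the operator norm is needed, and the constant must depend neither on the rank nor on the norm of the operator. The factorization in the proof is of the kind used in Kato's theory of smooth operators \cite{Ka}.

\begin{Lemma}\label{coarea}
Let $h$ and $x$ be bounded self-adjoint operators on $H$, with $h$ of finite rank, and put $P_t=1_{(t,\infty)}(h)$. Then for every $s>0$ the set
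\[
\{t\in\IR:\|[P_t,x]\|>s\}
\]
has Lebesgue measure at most $20\,\|[h,x]\|_1/s$.
\end{Lemma}

\begin{proof}
The operator $b=[h,x]$ is skew-adjoint and of finite rank, so $b=|b|^{1/2}w|b|^{1/2}$ with $\|w\|\le1$. Define a positive measure on $\IR$, of total mass $\|b\|_1$, and its maximal function by
\[
\sigma(E)=\tr(|b|\,1_E(h)),\qquad m(t)=\sup_{\rho>0}\frac{\sigma([t-\rho,t+\rho])}{\rho}.
\]
By the Hardy--Littlewood inequality the set $\{m>\lambda\}$ has measure at most $6\|b\|_1/\lambda$. Since $6\pi<20$, it suffices to prove that
\begin{equation}\label{maximal}
\|[P_t,x]\|\le\pi\,m(t)
\end{equation}
for $t$ outside the finite spectrum of $h$.

Fix such a $t$, and put $P_+=P_t$, $P_-=P_t^\perp$, $q=|h-t|$ and $y=P_+xP_-$. Then $q$ is invertible, $\|y\|=\|[P_t,x]\|$ and $qy+yq=P_+bP_-$. Hence
\[
y=\int_0^\infty e^{-rq}P_+bP_-e^{-rq}\,dr=\Gamma_+^*\,w\,\Gamma_-,
\]
where $\Gamma_\pm:H\to L^2((0,\infty),H)$ are the bounded operators given by
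\[
(\Gamma_\pm\xi)(r)=|b|^{1/2}e^{-rq}P_\pm\xi,
\]
and $w$ acts pointwise. The operator $\Gamma_\pm\Gamma_\pm^*$ has the integral kernel $|b|^{1/2}e^{-\tau q}P_\pm|b|^{1/2}$, where $\tau=r+r'$. Each value of this kernel is a positive operator, so its norm is at most its trace, and the trace is at most
\[
\int e^{-\tau|u-t|}\,d\sigma(u)=\int_0^\infty\tau e^{-\tau\rho}\,\sigma([t-\rho,t+\rho])\,d\rho\le\frac{m(t)}{\tau}.
\]
By Hilbert's inequality the kernel $(r+r')^{-1}$ defines an operator of norm $\pi$ on $L^2(0,\infty)$. Therefore $\|\Gamma_\pm\|^2\le\pi m(t)$, and (\ref{maximal}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for {\rm(ii)} $\Rightarrow$ {\rm(iii)}]\mbox{}

\smallskip\noindent
(iv) $\Rightarrow$ (v). This is the usual passage from a Dirac operator to an approximate unit, compare \cite{Vo}. Let $f$ be a smooth function supported in $(-1,1)$, with $0\le f\le1$ and $f(0)=1$. For $x\in\Lip(D)$ we have $\|[e^{itD},x]\|\le|t|\,\|[D,x]\|$. Fourier inversion gives a constant $C$, depending only on $f$, such that
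\[
\|[f(D/\Lambda),x]\|\le C\Lambda^{-1}\|[D,x]\|\qquad(\Lambda>0).
\]
For $\Lambda=\mu_n(D)$ the operator $f(D/\Lambda)$ has rank less than $n$, and so
\[
\|[f(D/\mu_n(D)),x]\|_1\le\frac{2Cn}{\mu_n(D)}\,\|[D,x]\|.
\]
We let $n$ run through a sequence along which $\mu_n(D)/n\to\infty$, and we choose the generators in $\Lip(D)$.

\smallskip\noindent
(v) $\Rightarrow$ (i). Disintegrate the given representation with respect to a maximal abelian subalgebra of its commutant \cite[8.5.2]{Di}. We obtain $H=\int^\oplus H_z\,d\nu(z)$ and $a=\int^\oplus\pi_z(a)\,d\nu(z)$, with $\pi_z$ irreducible. We shall show that almost every $\pi_z$ is quasidiagonal. This proves (i), since the representations indexed by any conull set separate $\CA$.

To a finite rank operator $R=\sum_j\theta_{u_j,v_j}$ on $H$ we associate the field of finite rank operators
\[
R(z)=\sum_j\theta_{u_j(z),v_j(z)}.
\]
By sesquilinearity this field is independent, up to a null set, of the expression for $R$. The map $R\mapsto R(\cdot)$ is linear and preserves positivity, and
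\begin{equation}\label{fibre}
[R,a](z)=[R(z),\pi_z(a)],\qquad\int\|R(z)\|_1\,d\nu(z)\le\|R\|_1.
\end{equation}
For the inequality, choose an expression with $\sum\|u_j\|\|v_j\|=\|R\|_1$ and use the Cauchy--Schwarz inequality.

Choose unit vectors $\xi_1,\xi_2,\dots$ in $H$ such that $(\xi_l(z))_l$ is total in $H_z$ for almost every $z$. After passing to a subsequence of $(h_k)$ we have
\[
\sum_k\|[h_k,x_i]\|_1<\infty,\qquad\sum_k\|h_k\xi_l-\xi_l\|^2<\infty
\]
for all $i$ and $l$. We also have $\theta_{h_k\xi_l,h_k\xi_l}\le h_k^2\le h_k$. Put $g_k=h_k(z)$ and $\eta_{k,l}=(h_k\xi_l)(z)$. By (\ref{fibre}), for almost every $z$ and for all $i$ and $l$,
\begin{equation}\label{ae}
\|[g_k,\pi_z(x_i)]\|_1\to0,\qquad\eta_{k,l}\to\xi_l(z),\qquad\theta_{\eta_{k,l},\eta_{k,l}}\le g_k .
\end{equation}

Fix such a $z$, a natural number $n$ and $\delta>0$. Choose $k$ so large that $\|\eta_{k,l}-\xi_l(z)\|<\delta$ for $l\le n$ and
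\[
20\sum_{i\le n}\|[g_k,\pi_z(x_i)]\|_1<\delta^2.
\]
By Lemma \ref{coarea} there is a $t\in(0,\delta)$ such that the finite rank projection $P=1_{(t,\infty)}(g_k)$ satisfies $\|[P,\pi_z(x_i)]\|\le\delta$ for all $i\le n$. For $\zeta=P^\perp\eta_{k,l}$ the last relation in (\ref{ae}) gives
\[
\|\zeta\|^4=|\langle\zeta,\eta_{k,l}\rangle|^2\le\langle g_k\zeta,\zeta\rangle\le\delta\|\zeta\|^2 .
\]
Thus $\|P^\perp\xi_l(z)\|\le\delta+\sqrt\delta$ for $l\le n$, and $\pi_z$ is quasidiagonal.

\smallskip\noindent
(i) $\Rightarrow$ (ii). We iterate a use of Kadison's transitivity theorem which goes back to \cite{BK1}. By separability there is a countable separating family of pairwise inequivalent quasidiagonal irreducible representations, on spaces $H_j$. Let $\CA$ act on $H=\bigoplus H_j$, so that $\CM=\CA''=\prod B(H_j)$.

The transitivity theorem is needed in the following form. If $P\in\CM$ is a finite rank projection and $y\in\CM$ is self-adjoint, then there is a self-adjoint $c\in\CA$ with $cP=yP$ and $\|c\|\le2\|y\|$. To recall the reason, Kaplansky's theorem gives a self-adjoint $c_1\in\CA$ with $\|c_1\|\le\|y\|$ such that $r=y-c_1$ satisfies $\|rP\|\le\|y\|/4$. Then $y_1=r-P^\perp rP^\perp$ has $y_1P=rP$ and $\|y_1\|\le\|y\|/2$. One repeats the step with $y_1$ and sums the resulting series.

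Let $(e_l)$ be an orthonormal basis of $H$, and let $(a_i)$ be a sequence each tail of which is dense in the self-adjoint part of $\CA$. We construct finite rank projections $0=P_0\le P_1\le\dots$ in $\CM$ and self-adjoint elements $x_{i,k}\in\CA$, $i\le k$, such that $x_{i,k}$ commutes with $P_i,\dots,P_k$. At step $k$ put $x_{k,k-1}=a_k$. By using quasidiagonality in finitely many of the $H_j$, we find a finite rank projection $P_k\ge P_{k-1}$ in $\CM$ with
\[
\|P_k^\perp e_i\|\le2^{-k},\qquad\|[P_k,x_{i,k-1}]\|\le2^{-k}\qquad(i\le k).
\]
For $x=x_{i,k-1}$ the operator $y=P_k^\perp xP_k+P_kxP_k^\perp$ has norm at most $2^{-k}$. Choose $c$ as above for $y$ and $P_k$, and put $x_{i,k}=x-c$. Then $(x-c)P_k=P_kxP_k$, so $x_{i,k}$ commutes with $P_k$. For $i\le l<k$ we have
\[
cP_l=yP_l=P_k^\perp xP_l=0,
\]
so $x_{i,k}$ still commutes with $P_l$. This completes the step.

The limit $x_i=\lim_kx_{i,k}$ commutes with every $P_k$, $k\ge i$, and $\|x_i-a_i\|\le2^{2-i}$. Hence the $x_i$ are dense in the self-adjoint part of $\CA$, and (ii) holds.

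\smallskip\noindent
(ii) $\Rightarrow$ (vi) $\Rightarrow$ (i). The elements which commute with all $P_k$, $k\ge n$, form a C*-subalgebra $\CA_n$. It acts block diagonally with finite dimensional blocks, so it is residually finite dimensional, and (vi) follows. A residually finite dimensional algebra is separated by its finite dimensional irreducible representations, so (vi) implies (i) by Theorem \ref{BK}.
\end{proof}

\section{Isospectral perturbations and the metric on the state space}

\noindent
No quasidiagonality is assumed in this section. The formula for $d_D$ makes sense for every self-adjoint operator $D$, and we shall recognize metrics by the following observation. Suppose that $\Lip(D)$ is dense and that every state has weak*-neighbourhoods of arbitrarily small $d_D$-diameter. Then $d_D$ separates states, and it is finite because $\CS(\CA)$ is connected. The identity is then a continuous bijection from the compact space $\CS(\CA)$ onto a metric space, so $d_D$ is a metric for the weak*-topology. In particular, the same conclusion holds for any $D'$ such that $\Lip(D')$ is dense and $d_{D'}\le Cd_D$.

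For a Dirac operator $D$ we write $Z(\rho,\rho')=1_{(\rho,\rho']}(|D|)$.

\begin{Theorem}\label{iso}
Let $(\CA,H,D)$ be a spectral triple such that $\CA$ contains no non zero compact operator. Let $(x_i)$ be a sequence of self-adjoint elements of $\Lip(D)$ which is dense in the self-adjoint part of $\CA$, and let $0<\eps<1$. Then there are numbers $0=\rho_0<\rho_1<\dots$ with $\rho_k>\rho_{k-1}+1$, and a unitary $U$ with $\|U-I\|_1<\eps$, which have the following properties.
\begin{itemize}
\item[(i)] $U$ is the identity on $\ker D$ and commutes with the projections $Z_k=Z(\rho_{k-1},\rho_k)$.
\item[(ii)] Let $S_k=(UDU^*-D)Z_k$, and let $S$ be the self-adjoint operator $\bigoplus S_k$, extended by zero on $\ker D$. Then all $x_i$ belong to $\Lip(S)$, and $d_S$ is a metric for the weak*-topology.
\item[(iii)] $(\CA,H\oplus H,D\oplus UDU^*)$ is a metric spectral triple, and all $x_i$ belong to $\Lip(D\oplus UDU^*)$.
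\end{itemize}
\end{Theorem}

\noindent
Each $S_k$ will play the part of one of the two-point modules in \cite{CI}: it interchanges two vectors which represent nearby states. For a non commutative algebra these vectors are not eigenvectors for the algebra, and the interchange has to be extended to an almost central operator. This is the purpose of the first lemma. It is related in spirit to the homogeneity theorem of Kishimoto, Ozawa and Sakai \cite{KOS}, but it is more elementary and applies to all states.

\begin{Lemma}\label{transport}
Let $\phi$ be a state, $F\subset\CA$ a finite set and $m\in\IN$. There are a weak*-open neighbourhood $\CN$ of $\phi$ and elements $b_1,\dots,b_r\in\CA$ with the following property. Let $\xi,\eta$ be unit vectors in any representation of $\CA$, with $\omega_\xi,\omega_\eta\in\CN$. Put $\xi_0=\xi$, $\eta_0=\eta$ and
\[
\xi_j=(b_j-\omega_\xi(b_j))\xi,\qquad\eta_j=(b_j-\omega_\eta(b_j))\eta\qquad(1\le j\le r).
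\]
Then $T=T(\xi,\eta)=\sum_{j=0}^r\theta_{\eta_j,\xi_j}$ satisfies
\[
T\xi=\eta,\quad T^*\eta=\xi,\quad\|T\|_1\le K,\quad\|[T,x]\|<1/m\quad(x\in F),
\]
where $K=1+\sum\|b_j\|^2$.
\end{Lemma}

\begin{proof}
The first three relations hold for any choice of the $b_j$. Indeed, for $j\ge1$ we have $\xi_j\perp\xi$, $\eta_j\perp\eta$ and $\|\xi_j\|,\|\eta_j\|\le\|b_j\|$. Further,
\[
[T,x]=\sum_{j=0}^r\big(\theta_{\eta_j,x^*\xi_j}-\theta_{x\eta_j,\xi_j}\big)=VW^*,
\]
where $V$ and $W$ are the operators on $\IC^{2r+2}$ with columns $(\eta_j,-x\eta_j)_j$ and $(x^*\xi_j,\xi_j)_j$. By polar decomposition,
\[
\|[T,x]\|=\|(V^*V)^{1/2}(W^*W)^{1/2}\|.
\]
The entries of $V^*V$ are polynomials in finitely many values of $\omega_\eta$, and those of $W^*W$ are polynomials in finitely many values of $\omega_\xi$. Hence $\|[T,x]\|=f_x(\omega_\xi,\omega_\eta)$ for a weak*-continuous function $f_x$ on $\CS(\CA)\times\CS(\CA)$ which does not depend on the representation. It remains to choose the $b_j$ so that $f_x(\phi,\phi)<1/m$ for $x\in F$.

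In the GNS representation of $\phi$, with cyclic vector $\Omega$, the Gram--Schmidt process gives a finite or infinite orthonormal basis $e_j=a_j\Omega$ with $a_j\in\CA$ and $a_0=I$. In particular $\phi(a_j)=0$ for $j\ge1$. Let $p_n$ be the projection onto the span of the $e_j$ with $j\le n$. The commutators $[p_n,x]$ tend to zero weakly in the Banach space of compact operators. As in \cite{Ar}, it follows that some convex combination $h$ of the $p_n$ has $\|[h,x]\|<1/m$ for all $x\in F$. We can write $h=\sum_{j=0}^rt_j\theta_{e_j,e_j}$ with $t_0=1$ and $t_j\ge0$. For $b_j=\sqrt{t_j}\,a_j$ we get $T(\Omega,\Omega)=h$, as required.
\end{proof}

\noindent
The second lemma produces $m(T+T^*)$, up to a small error, by conjugating $D$ with a unitary close to $I$. This is possible when $\xi$ and $\eta$ are placed in widely separated parts of the spectrum of $D$.

\begin{Lemma}\label{block}
Let $(\CA,H,D)$ be as in Theorem \ref{iso}, and let $\phi,F,m,\CN,K$ be as in Lemma \ref{transport}. Let $\psi\in\CN$, let $G\subset\CA$ be finite, and let $\rho\ge0$ and $\delta>0$. Then there are a projection $Z=Z(\rho,\rho')$ with $\rho'>\rho+1$, a skew-adjoint operator $X=ZXZ$ with $\|X\|_1<\delta$, and vectors $u,v$ in the unit ball of $ZH$, such that $R=e^XDe^{-X}-D$ satisfies $R=ZRZ$ and
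\begin{itemize}
\item[(a)] $\|R\|\le2mK+1$, and $\|[R,x]\|\le3$ for $x\in F$;
\item[(b)] $\|Z^\perp aR\|<\delta$ for $a\in G$;
\item[(c)] $\|Ru-mv\|<\delta$ and $\|Rv-mu\|<\delta$;
\item[(d)] $|\langle au,u\rangle-\phi(a)|<\delta$ and $|\langle av,v\rangle-\psi(a)|<\delta$ for $a\in G$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $\CA$ contains no non zero compact operator, Glimm's lemma \cite[1.4.11]{BO} gives weakly null sequences of unit vectors $\xi^n,\eta^n$ whose vector states converge weak* to $\phi$ and $\psi$. We may assume that all these states lie in $\CN$. For each $j$ the associated vectors $\xi_j^n$ and $\eta_j^n$ of Lemma \ref{transport} are weakly null too.

Spectral projections of $|D|$ for bounded intervals have finite rank. We can therefore choose $s_n>\rho$ such that $E_n=Z(\rho,s_n)$ satisfies $\|E_n^\perp\xi_j^n\|\to0$ for $0\le j\le r$. After replacing $(\eta^n)$ by a subsequence, we can in the same way choose $t_n>s_n+n$ such that $F_n=Z(s_n+n,t_n)$ satisfies $\|F_n^\perp\eta_j^n\|\to0$. Put
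\[
T_n=T(\xi^n,\eta^n),\quad C_n=F_nT_nE_n,\quad u_n=E_n\xi^n,\quad v_n=F_n\eta^n.
\]
Then $\|T_n-C_n\|\to0$, $\|u_n-\xi^n\|\to0$ and $\|v_n-\eta^n\|\to0$.

On $E_nH$ the norm of $D$ is at most $s_n$, and on $F_nH$ it has an inverse of norm at most $(s_n+n)^{-1}$. Hence the series
\[
Y_n=-m\sum_{l=0}^\infty D^{-l-1}C_nD^l
\]
converges, with $\|Y_n\|_1\le mK/n$, and by telescoping $[Y_n,D]=mC_n$. For $X_n=Y_n-Y_n^*$ we obtain $\|X_n\|_1\to0$ and $[X_n,D]=m(C_n+C_n^*)$. On the finite dimensional space $(E_n+F_n)H$, which reduces $D$ and supports $X_n$, we compute
\[
R_n:=e^{X_n}De^{-X_n}-D=\int_0^1e^{sX_n}[X_n,D]e^{-sX_n}\,ds.
\]
Since $\|[X_n,D]\|\le2mK$, it follows that
\[
\|R_n-m(C_n+C_n^*)\|\to0,\qquad\|R_n-m(T_n+T_n^*)\|\to0.
\]
The second relation gives (a) for large $n$. The first gives (c), because $C_nu_n-v_n\to0$, $C_n^*v_n-u_n\to0$ and $C_n^*u_n=C_nv_n=0$. Condition (d) also holds for large $n$.

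Finally, $\|1_{[0,\rho]}(|D|)\,aR_n\|\to0$ for $a\in G$, since $1_{[0,\rho]}(|D|)a$ is compact and the vectors defining $T_n$ are weakly null. Fix $n$ so large that these norms are less than $\delta/2$, that $\|X_n\|_1<\delta$, and that (a), (c) and (d) hold. As $R_n$ has finite rank, we can then take $\rho'>t_n$ so large that $\|1_{(\rho',\infty)}(|D|)\,aR_n\|<\delta/2$ for $a\in G$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
For each $m$ we apply Lemma \ref{transport} with $F=\{x_1,\dots,x_m\}$ at every state. By compactness, finitely many of the resulting neighbourhoods $\CN_{m,l}$ cover $\CS(\CA)$. Denote the corresponding states by $\phi_{m,l}$, and the largest of the corresponding constants by $K_m$. Choose a countable dense subset of each $\CN_{m,l}$. List all triples $(m,l,\psi)$, with $\psi$ in the chosen subset of $\CN_{m,l}$, in a sequence $(m_k,l_k,\psi_k)$ in which every triple occurs infinitely often.

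Starting from $\rho_0=0$, apply Lemma \ref{block} to the $k$'th triple, with
\[
\rho=\rho_{k-1},\qquad G=\{x_1,\dots,x_k\},\qquad\delta=\delta_k=2^{-k}\eps.
\]
We get $\rho_k,Z_k,X_k,u_k,v_k$, and an operator $R$ which we call $S_k$. Let $U$ be $e^{X_k}$ on $Z_kH$ and the identity on $\ker D$. Then (i) holds, and $\|U-I\|_1\le\sum\|X_k\|_1<\eps$. The linear span $H_0$ of the eigenvectors of $D$ is a core for each of $D$, $UDU^*$ and $S$, and on this space $UDU^*=D+S$.

Fix $i$. By (a) we have $\|[S_k,x_i]\|\le3$ when $m_k\ge i$. For the other values of $k$,
\[
\|[S_k,x_i]\|\le2\|x_i\|\max_{m<i}(2mK_m+1).
\]
Thus these commutators are bounded uniformly in $k$. By (b), for $k\ge i$,
\[
\|[S_k,x_i]-Z_k[S_k,x_i]Z_k\|=\|S_kx_iZ_k^\perp-Z_k^\perp x_iS_k\|\le2\delta_k.
\]
The $Z_k$ are pairwise orthogonal, so the partial sums of $\sum_k[S_k,x_i]$ are uniformly bounded. Their matrix coefficient at any pair of vectors from $H_0$ is eventually that of the form $[S,x_i]$. Hence $x_i\in\Lip(S)$.

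Now let $a$ be any element of $\Lip(S)$ with $\|[S,a]\|\le1$. Fix a triple $(m,l,\psi)$, and let $k$ tend to infinity through the places where it occurs. By (d) and the density of the $x_i$ we have $\langle au_k,u_k\rangle\to\phi_{m,l}(a)$ and $\langle av_k,v_k\rangle\to\psi(a)$. So (c) yields
\[
\langle[S,a]u_k,v_k\rangle=\langle au_k,S_kv_k\rangle-\langle aS_ku_k,v_k\rangle\longrightarrow m\big(\phi_{m,l}(a)-\psi(a)\big).
\]
Therefore $|\phi_{m,l}(a)-\psi(a)|\le1/m$. By continuity this extends to all $\psi\in\CN_{m,l}$, and so $\CN_{m,l}$ has $d_S$-diameter at most $2/m$. The observation at the beginning of the section proves (ii).

For (iii), the identity $UDU^*=D+S$ on $H_0$ shows that each $x_i$ belongs to $\Lip(D\oplus UDU^*)$. It also shows that every $a$ in this algebra belongs to $\Lip(S)$, with $\|[S,a]\|\le2\|[D\oplus UDU^*,a]\|$. Hence $d_{D\oplus UDU^*}\le2d_S$.
\end{proof}

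\noindent
The hypothesis on compact operators can be removed at an arbitrarily small cost in the growth of the eigenvalues. Let $N_D(\lambda)$ be the number of $n$ with $\mu_n(D)\le\lambda$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices.

\begin{Corollary}\label{general}
Let $(\CA,H,D)$ be any spectral triple, odd or even, and let $w:[0,\infty)\to[1,\infty)$ be non decreasing and unbounded. There is a metric spectral triple $(\CA,\tilde H,\tilde D)$, of the same parity and with the same K-homology class, such that
\[
N_D(\lambda)\le N_{\tilde D}(\lambda)\le w(\lambda)N_D(\lambda)\qquad(\lambda\ge0).
\]
If $D$ is $p$-summable for a given $p>0$, then $\tilde D$ can be chosen $p$-summable.
\end{Corollary}

\begin{proof}
Choose $c_j>0$ increasing to infinity with $w(c_j)\ge1+8j$, and put
\[
D_j=D\otimes\sigma_3+c_jI\otimes\sigma_1,\qquad D'=\bigoplus_{j\ge1}D_j.
\]
We have $D_j^2=(D^2+c_j^2)\otimes I$ and $[D_j,a\otimes I]=[D,a]\otimes\sigma_3$. So $D'$ is a Dirac operator in a representation of infinite multiplicity, and Theorem \ref{iso} gives a metric spectral triple with Dirac operator $D''=D'\oplus UD'U^*$. We take the $x_i$ in $\Lip(D)$ and put $\tilde D=D\oplus(D''\otimes\sigma_1)$. Then $\Lip(\tilde D)$ is dense and $d_{\tilde D}\le d_{D''}$, so this triple is metric. Moreover,
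\[
N_{\tilde D}(\lambda)\le(1+8\,\#\{j:c_j\le\lambda\})N_D(\lambda)\le w(\lambda)N_D(\lambda).
\]

In the even case the new summand is graded by $I\otimes\sigma_3$. In both cases its phase $F$ anticommutes with $I\otimes\sigma_2$, which commutes with $\CA$. The path $\cos t\,F+\sin t\,(I\otimes\sigma_2)$ joins it to a degenerate module, so the K-homology class is unchanged.

If $D$ is $p$-summable, then $\tr((I+D^2+c^2)^{-p/2})\to0$ as $c\to\infty$. We can thus choose the $c_j$ so large that these traces have a finite sum.
\end{proof}

\noindent
We end the section by showing that the second copy of $H$ in Theorem \ref{iso} is needed.

\begin{Proposition}\label{nodouble}
Let $(\CA,H,D)$ be a spectral triple with $\CA$ acting irreducibly. Let $\alpha_1,\alpha_2,\dots$ be the distinct eigenvalues of $D$, and suppose that $\inf_{j\ne k}|\alpha_j-\alpha_k|\to\infty$ as $k\to\infty$. Then the triple is not metric.
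\end{Proposition}

\begin{proof}
Let $Q_k$ be the eigenprojections, and define a normal idempotent map on $B(H)$ by $\Phi(y)=y-\sum Q_kyQ_k$. Let $\kappa$ be a Schwartz function with integral $1$ such that $\int\kappa(t)e^{ist}dt=0$ for $|s|\ge1$. If $Z=\sum_{k\ge n}Q_k$ and $g$ is the least gap between the $\alpha_k$ with $k\ge n$, then
\[
Z\Phi(a)Z=\int\kappa(t)\,Z\big(a-e^{itD/g}ae^{-itD/g}\big)Z\,dt.
\]
For $a\in\Lip(D)$ this has norm $O(1/g)$. Hence $\Phi(\CA)$ consists of compact operators.

Suppose that $y\in B(H)$ and that $\Phi(y)$ is compact. By Kaplansky's theorem there are $a_n\in\CA$ with $\|a_n\|\le\|y\|$ and $a_n\to y$ strongly. Then $\Phi(a_n)\to\Phi(y)$ weakly in the space of compact operators, and after taking convex combinations of tails the convergence is in norm. By successive approximation, every compact $y$ with $\Phi(y)=y$ is therefore equal to $\Phi(a)$ for some $a\in\CA$ with $\|a\|\le2\|y\|$.

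Now apply the first of these statements to $y=Q_1$, and use the second to correct the $a_n$ by elements tending to zero in norm. We find that $Q_1$ is a strong limit of elements of $\CA\cap\ker\Phi$. So a non scalar element of $\CA$ commutes with $D$, and $d_D$ takes the value $\infty$.
\end{proof}

\noindent
Such triples exist, for instance on a UHF algebra, by the proof of (i) $\Rightarrow$ (ii) in Theorem \ref{main} applied to one irreducible representation. For them no unitary conjugate of $D$ gives a metric spectral triple on $H$.

\section{Dirac operators with prescribed eigenvalues}

\noindent
We now extend the theorem of \cite{AC} on AF algebras to all inner quasidiagonal algebras, in two forms. In the first the eigenvalues are arbitrary, and the multiplicities grow as slowly as desired. In the second the eigenspaces of $|D|$ are fixed and, as in \cite{AC}, the eigenvalues are free above certain thresholds. A triple is called \emph{regular} on a dense *-subalgebra $\CB\subset\Lip(D)$ if, for $a\in\CB$, all iterated commutators of $|D|$ with $a$ and with $[D,a]$ are bounded.

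\begin{Theorem}\label{prescribed}
Let $\CA$ be inner quasidiagonal.
\begin{itemize}
\item[(i)] Let $w_n\ge2$ and $w_n\to\infty$. There are a faithful representation of $\CA$, a dense *-subalgebra $\CB$ and natural numbers $m_n\le w_n$ with the following property. For every real sequence $(\alpha_n)$ with $|\alpha_n|\to\infty$, there is a metric spectral triple in this representation such that $\CB\subset\Lip(D)$ and $D$ is unitarily equivalent to $\bigoplus_n\alpha_nI_{m_n}$.
\item[(ii)] There are a faithful representation of $\CA$, a dense *-subalgebra $\CB$, pairwise orthogonal finite rank projections $E_k$ with sum $I$, and numbers $\gamma_k$ with the following property. Whenever $\alpha_k\ge\gamma_k$ for all $k$, there is an even metric spectral triple in this representation which is regular on $\CB$ and has $|D|=\sum\alpha_kE_k$.
\end{itemize}
\end{Theorem}

\begin{proof}
We start from a representation on $H$ and projections $P_k$ as in condition (ii) of Theorem \ref{main}; nothing else about $\CA$ will be used. By passing to a subsequence and inserting one projection at the beginning, we may assume that the sequence increases strictly and that $P_1$ has rank one. Let $(x_i)$ be a dense sequence in the self-adjoint part of $\CA$, each term of which commutes with all but finitely many $P_k$. Let $\CB$ be the unital *-algebra which it generates.

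(i). Replacing $w_n$ by $\inf_{l\ge n}w_l$, we may assume that $(w_n)$ is non decreasing. Let $\CA$ act on the sum $H^\infty$ of countably many copies of $H$, where it contains no non zero compact operator. We make a list $Q_1,Q_2,\dots$ of projections on $H^\infty$ in stages. At stage $k$ we first list the projection $P_k-P_{k-1}$ in each copy of $H$ which has been used before. Then we take the next few unused copies, at least one, and list $P_k$ in each of them. We take so many that the length $n$ of the list at the end of stage $k$ satisfies $w_n\ge2\rank P_{k+1}$.

The $Q_n$ are non zero and pairwise orthogonal, and their sum is $I$. Those listed at stage $k$ have rank at most $\rank P_k$, so $m_n:=2\rank Q_n\le w_n$ for all $n$. Each stage is finite, so every element of $\CB$ commutes with all but finitely many $Q_n$. Hence $D_\alpha=\sum\alpha_nQ_n$ is a Dirac operator with $\CB\subset\Lip(D_\alpha)$. The operator $D=D_\alpha\oplus UD_\alpha U^*$ supplied by Theorem \ref{iso} has the stated properties.

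(ii). Keep the projections $Q_n$, for any choice of $(w_n)$, and apply Theorem \ref{iso} once, to the operator $\sum nQ_n$. Each of the resulting $Z_k$ is a finite sum of $Q_n$'s, so an element of $\CB$ commutes with all but finitely many $Z_k$. Put $\gamma_k=k+\|S_k\|^2$. Given $\alpha_k\ge\gamma_k$, define
\[
B_k=(\alpha_k^2Z_k-S_k^2)^{1/2},\qquad D=\bigoplus_k\,(B_k\otimes\sigma_1+S_k\otimes\sigma_2)
\]
on $H^\infty\otimes\IC^2$, graded by $I\otimes\sigma_3$. Since $B_k$ and $S_k$ commute, $|D|=\sum\alpha_kE_k$ with $E_k=Z_k\otimes I$.

We have $\|\alpha_kZ_k-B_k\|\le\|S_k\|^2/\alpha_k\le1$. Thus $\bigoplus B_k$ is a bounded perturbation of $\sum\alpha_kZ_k$. Together with $\CB\subset\Lip(S)$ this shows that $\CB\subset\Lip(D)$. On the linear span of the ranges of the $E_k$,
\[
S\otimes\sigma_2=\tfrac12\big(D+(I\otimes\sigma_2)D(I\otimes\sigma_2)\big).
\]
Hence $d_D\le d_S$, and the triple is metric. Finally, for $a\in\CB$ both $a$ and $[D,a]$ commute with all but finitely many $E_k$. Their iterated commutators with $|D|$ are therefore bounded operators of finite rank.
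\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume condition (ii) of that theorem. The construction for Theorem \ref{prescribed}(i) then applies. Put $l_n=m_1+\dots+m_n$, and choose $\alpha_n>0$ increasing to infinity with $\alpha_n\ge\max_{l\le l_n}r_l$. Then $\mu_l(D)=\alpha_n\ge r_l$ for $l_{n-1}<l\le l_n$, which is condition (iii).
\end{proof}

\noindent
In \cite{AC} the Cantor set is given Dirac operators of every positive dimension. The same can be done, with an exact Weyl law, for any inner quasidiagonal algebra.

\begin{Corollary}\label{weyl}
If $\CA$ is inner quasidiagonal, then for all $c,d>0$ it has a metric spectral triple with $\mu_n(D)/n^{1/d}\to c$. If $\CA$ is not inner quasidiagonal, then every spectral triple on $\CA$ satisfies $\mu_n(D)=O(n)$.
\end{Corollary}

\begin{proof}
In Theorem \ref{prescribed}(i) take $w_n=2+\log n$ and $\alpha_n=c\,l_n^{1/d}$, with $l_n$ as above. Since $l_n\ge n$, we have $l_n/l_{n-1}\to1$, which gives the first statement. The second is the implication (iv) $\Rightarrow$ (i) of Theorem \ref{main}.
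\end{proof}

\begin{Remark}
The representation in Theorem \ref{prescribed} is part of the construction, and we make no claim about a representation given in advance, such as the GNS representation of a trace. Nor do we characterize the algebras which have a $p$-summable spectral triple for a given $p>1$. Corollary \ref{general} shows that this last problem is the same with and without the metric condition.
\end{Remark}

\section{On some special classes of C*-algebras}

\subsection{AF C*-algebras}
In Theorem \ref{prescribed}(ii) the eigenspaces of $|D|$ and the dense subalgebra are fixed, but the phase of $D$ varies with the eigenvalues. Outside the class of AF algebras something has to vary. To see this, suppose that $D=\sum\alpha_nQ_n$ gives a metric spectral triple, and that a dense subset of $\CA$ has bounded commutators with $\sum\lambda_nQ_n$ for all real sequences with $|\lambda_n|\to\infty$. The first half of the proof of \cite[Theorem 2.3]{AC}, which does not use the separating vector, shows that each element of this subset commutes with all but finitely many $Q_n$. So the C*-algebras
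\[
\CA_n=\{a\in\CA:[a,Q_k]=0\text{ for all }k>n\}
\]
have dense union. The seminorm $\|[D,\cdot\,]\|$ is bounded on the unit ball of $\CA_n$. By the criterion of Rieffel and Pavlovi\'c \cite{Ri,Pav}, the set $\{a:\|[D,a]\|\le1\}$ has precompact image in $\CA/\IC I$. Hence $\CA_n$ is finite dimensional, and $\CA$ is AF.

\subsection{Simple C*-algebras and nuclear C*-algebras}
An irreducible representation of a simple $\CA$ is faithful, and its image contains no non zero compact operator. Every such representation of a quasidiagonal algebra is quasidiagonal, by a theorem of Voiculescu \cite[7.2.5]{BO}. For simple algebras the conditions of Theorem \ref{main} are therefore equivalent to quasidiagonality. For nuclear algebras they describe precisely the strong NF algebras \cite{BK1}.

Tikuisis, White and Winter proved that a separable nuclear C*-algebra which satisfies the UCT and has a faithful tracial state is quasidiagonal \cite[Corollary B]{TWW}. So Theorem \ref{prescribed} and the first part of Corollary \ref{weyl} apply to every simple nuclear $\CA$ which satisfies the UCT and has a tracial state. Without a tracial state there is no finitely summable triple at all \cite{Co2}. The Jiang--Su algebra is one of the algebras covered; the triples constructed on it in \cite{BD} are not even $\theta$-summable.

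\subsection{Group C*-algebras}
Building on \cite{TWW}, Moradi has shown in a recent preprint that the C*-algebra of a countable amenable group is strong NF, hence inner quasidiagonal \cite[Theorem 1.1]{Mo}. With this input, which is not used elsewhere in the paper, we obtain a converse to Connes' theorem on non amenable groups.

\begin{Corollary}
For a countably infinite group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is amenable.
\item[(ii)] $C_r^*(G)$ has a finitely summable spectral triple.
\item[(iii)] $C_r^*(G)$ has regular metric spectral triples whose eigenvalues grow faster than any given sequence.
\end{itemize}
\end{Corollary}

\begin{proof}
Moradi's theorem and Theorem \ref{prescribed}(ii) show that (i) implies (iii). Clearly (iii) implies (ii), and (ii) implies (i) by \cite{Co2}.
\end{proof}

\noindent
The dense subalgebra in (iii) need not contain the group ring. Nuclearity is not required in Theorem \ref{prescribed}. It applies, for example, to the full C*-algebra of the free group on two generators, which is residually finite dimensional \cite{Ch}.

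\subsection{Algebras generated by shifts}
Let $s$ be the unilateral shift on $\ell^2(\IN)$, and let $D_0$ be the number operator, $D_0e_n=ne_n$. The only irreducible representation of the Toeplitz algebra $C^*(s)$ which does not annihilate $I-ss^*$ is the defining one. It contains a proper isometry, so it is not quasidiagonal. Hence every Dirac operator on $C^*(s)$ has $\mu_n(D)=O(n)$. Since $[D_0,s]=s$ and $\mu_n(D_0)=n$, the bound in Corollary \ref{weyl} is attained.

Finally consider $\CA=C^*(t)$ with $t=s\oplus s^*$; compare \cite{BK1}. The operator $t$ is a rank one perturbation of the bilateral shift, so $\CA$ is quasidiagonal. The projection $I-tt^*$ generates the ideal of compact operators on the first summand. An irreducible representation which does not annihilate it is therefore equivalent to that summand, where $t$ acts as a proper isometry. Thus $\CA$ is not inner quasidiagonal. All its Dirac operators have at most linear growth, and $D_0\oplus D_0$ has linear growth. In particular, the spectral triples of \cite{SZ} cannot be improved to $1$-summable ones for general quasidiagonal algebras, whatever representation and dense subalgebra are chosen.

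\end{document}
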